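\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={5.9in,9in}]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\EM}[1]{\mathbf{#1}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ima}{Im}

\title{On dielectric edges that do not scatter}
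\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\RR^3$ be a homogeneous, isotropic and non-magnetic dielectric body of relative permittivity $\ep$. Corners and edges of such a body are known to scatter under non-vanishing conditions on the wave. We prove that for edges these conditions cannot be removed, whatever the material and the convex opening angle. For every positive $\ep\neq1$, every frequency and every $\theta\in(0,\pi)$, we construct a bounded Lipschitz body with connected complement and a sharp edge of angle $\theta$, together with an entire incident wave that it does not scatter at all. The wave is a finite sum of regular multipole fields. The same result holds for planar corners and the equation $\nabla\cdot(\ep^{-1}\nabla u)+k^2u=0$. In particular, a corner whose angle is an irrational multiple of $\pi$ need not scatter.
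\end{abstract}

\maketitle

\section{Introduction}

This paper is about the scattering of time-harmonic electromagnetic waves by a dielectric body with sharp edges. The permittivity and permeability of the background are normalized to one, so that the frequency equals the wave number $k>0$. Let $\Omega\subset\RR^3$ be a bounded Lipschitz domain with connected complement. It is filled with a non-magnetic material of constant permittivity $\ep>0$, $\ep\neq1$, and we put $\ep_\Omega=1+(\ep-1)\chi_\Omega$. An incident wave $(\EM E^i,\EM H^i)$ is an entire solution of the background Maxwell system. The total field is the unique $H_{\rm loc}(\mathrm{curl})$ solution of
\begin{equation}\label{eq:maxwell}
\nabla\wedge\EM E^t-\im k\EM H^t=0,\qquad \nabla\wedge\EM H^t+\im k\ep_\Omega\EM E^t=0\qquad\mbox{in }\RR^3
\end{equation}
for which the scattered field $(\EM E^t-\EM E^i,\EM H^t-\EM H^i)$ satisfies the Silver--M\"uller radiation condition. The wave is \emph{not scattered} if the scattered field vanishes outside $\Omega$. By Rellich's theorem this is the same as having zero far-field pattern \cite{CK}.

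We first specify the geometry. A \emph{curvilinear polygon} is a bounded planar Jordan domain whose boundary is $C^\infty$ except at finitely many vertices, and whose sides are regular $C^{1,\alpha}$ arcs up to their endpoints for some $\alpha>0$. Rotating such a domain about a line that misses its closure gives a Lipschitz solid torus, which we call a \emph{ring}. A vertex of interior angle $\theta$ sweeps out a circular \emph{edge} of angle $\theta$. Our main result is the following.

\begin{thm}\label{thm:main1}
Let $k>0$, $\ep>0$, $\ep\ne1$, and $\theta\in(0,\pi)$. There exist a ring $\Omega$ with one or two edges, each of angle $\theta$, and a nontrivial incident wave that is not scattered by $\Omega$ in \eqref{eq:maxwell}. The wave is a finite linear combination of regular multipole fields, and hence a Herglotz wave. On the edges $\EM E^i=0$, and if $\theta\neq\pi/2$ then $\EM H^i\neq0$ there.
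\end{thm}

The planar counterpart describes a dielectric cylinder when the magnetic field is parallel to its axis.

\begin{thm}\label{thm:main2}
Let $k,\ep,\theta$ be as above. There exist a curvilinear polygon $D\subset\RR^2$ with one or two vertices, each of angle $\theta$, and a nontrivial finite Fourier--Bessel sum $v$ solving $(\Delta+k^2)v=0$, such that the equation
\[
\nabla\cdot(\ep_D^{-1}\nabla u)+k^2u=0\quad\mbox{in }\RR^2,\qquad \ep_D=1+(\ep-1)\chi_D,
\]
has a solution $u\in H^1_{\rm loc}(\RR^2)$ with $u=v$ outside $D$. At the vertices $\nabla v=0$, and if $\theta\ne\pi/2$ then $v\neq0$ there.
\end{thm}

When only the zeroth order coefficient of the Helmholtz equation jumps, planar corners and edges scatter every incident wave \cite{BPS,PSV,EH}. In the plane this is true for piecewise $C^1$ boundaries \cite{SS2}, so the domain of Theorem~\ref{thm:main2} scatters every wave of the other polarization. For Maxwell's equations the known results are conditional. Liu and Xiao \cite{LX} treated right corners outside an exceptional class of waves. Bl{\aa}sten, Liu and Xiao \cite{BLX} treated convex polyhedral corners, assuming that the induced currents are H\"older continuous and nonzero at the apex. For scalar equations with a jump in the leading coefficient, the results of \cite{CX,X,CVX,KSS1} also impose conditions on the wave at the singular point; see the survey \cite{CV2}.

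It has not been clear whether these conditions reflect a real phenomenon for an ordinary dielectric. To our knowledge, the earlier non-scattering media with corners or edges are either anisotropic or have the same wave speed as the background \cite{CVX,KSS1,CHLX}. In the latter case the transmission problem splits into a Dirichlet and a Neumann eigenvalue problem, and all angles occur \cite{CHLX}. Neither possibility is available for an isotropic non-magnetic material. For that case, Kow, Salo and Shahgholian \cite{KSS2} summarize their results by the rule that corners with angles outside $\pi\mathbb Q$ scatter every incident wave. Their blow-up argument, as explained in \cite[Section 4.3.2]{KSS3}, applies when the leading homogeneous term of the wave at the vertex is not a constant. Theorem~\ref{thm:main2} shows that the rule is false without such a restriction, for every $\ep\neq1$ and every irrational angle in $(0,\pi)$.

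The local mechanism is simple. Let $Q$ be a nonzero quadratic form vanishing on both sides of a sector of angle $\theta\ne\pi/2$. Then $\Delta Q\neq0$, and we normalize $\Delta Q=k^2$. The incident field $1-Q$ and the interior field $1-\ep Q$ satisfy both transmission conditions exactly, and both Helmholtz equations to leading order. Since $Q$ is not harmonic, no arithmetic condition on $\theta$ appears.

The difficulty is to realize this on a bounded homogeneous body with an entire wave, and it is overcome in two stages. First, we attach to a disc a small appendage with a corner, tuned so that an exact transmission eigenfunction loses its leading corner singularity. Second, we replace that eigenfunction by an entire wave, and move the boundary so that the transmission conditions remain exact. This is a free boundary problem which degenerates at the vertices. Our choice of unknowns is the Dirichlet--Neumann splitting of \cite[Lemma 2.1]{CHLX}, although here the two parts remain coupled. The view of non-scattering as a free boundary problem is due to \cite{CV,SS1}. The idea of combining Runge approximation with a stability theorem is familiar from \cite{EP}.

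Section 2 contains the proofs of the two theorems. Section 3 records their consequences for inverse medium scattering, interior transmission eigenfunctions and non-radiating sources.

\section{Proof of Theorems~\ref{thm:main1} and \ref{thm:main2}}

We identify $\RR^2$ with $\mathbb C$ and write $\kappa=k\sqrt\ep$ and $\beta=\theta/\pi$. By a dilation, it suffices to prove the theorems for one value of $k$. Unless stated otherwise, real functions are even under complex conjugation, and holomorphic functions commute with it.

For $\tau\geq0$ let
\[
L_\tau=\Delta-\frac{\tau}{1+\tau x_1}\,\partial_1 .
\]
When $\tau>0$ we regard $\rho=x_1+1/\tau$ and $x_2$ as the radius and the height in cylindrical coordinates, with azimuth $\phi$. Let $\cE_0$ be the real span of the functions $J_l(k|x|)\cos(l\arg x)$. For $\tau>0$ let $\cE_\tau$ be the real span of
\[
\rho\,j_l(kR)\,\mathrm P_l^1(x_2/R),\qquad R=(\rho^2+x_2^2)^{1/2},\quad l\mbox{ odd}.
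\]
Every $v\in\cE_\tau$ solves $(L_\tau+k^2)v=0$. We look for $D$, $v\in\cE_\tau$ and $N\in H^1(D)$ such that, weakly,
\begin{equation}\label{eq:free}
L_\tau N+\kappa^2(N-v)=0\ \mbox{ in }D,\qquad \partial_\nu N=0,\quad N=v\ \mbox{ on }\partial D.
\end{equation}

Let $\DD$ be the unit disc, with boundary points $e^{\im t}$. Suppose that $\tau=0$ and $D=z(\DD)$ with $z$ conformal, and set $p=N\circ z$, $q=(N-v)\circ z$ and $a=|z'|^2$. Then \eqref{eq:free} and the Helmholtz equation for $v$ in $D$ become
\begin{equation}\label{eq:T}
T_a(p,q):=\big(\Delta p+\kappa^2aq,\ \Delta q-a(k^2p-(k^2+\kappa^2)q)\big)=0
\end{equation}
in $\DD$, with $\partial_\nu p=q=0$ on $\partial\DD$. This is the interior transmission problem. For $a\in L^r$, $r>1$, we denote its space of even $W^{2,r}$ solutions by $\cN_a$.

The vertices will be the images of a set $S=\{\zeta_j\}\subset\partial\DD$. We take $S=\{1\}$ if $\theta>\pi/2$, and $S=\{\zeta_1,\overline{\zeta_1}\}$ with $\zeta_1$ non-real otherwise. Let $d(\zeta)=\dist(\zeta,S)$. Near $\zeta_j$ we use the coordinate $y=(\zeta_j-\zeta)/(\zeta_j+\zeta)$, in which $\DD$ is $\{\re y>0\}$. We write $u=O_\infty(d^s)$ if $|\nabla^lu|\le C_ld^{s-l}$ for every $l$.

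\begin{defn}
A triple $(z_0,p,q)$ is \emph{admissible} if the following hold, with $a=|z_0'|^2$.
\begin{enumerate}
\item[(A1)] The map $z_0$ is holomorphic in $\DD$, and continuous and injective on $\overline\DD$, with $|z_0|<2$. It is holomorphic with nonzero derivative across $\partial\DD\setminus S$. Near $\zeta_j$ we have $z_0=P_j+h_jy^\beta+O_\infty(d^{2\beta})$ with $h_j\ne0$.
\item[(A2)] $(p,q)\in\cN_a$, and $(\partial_tp,\partial_\nu q)\neq(0,0)$ at every point of $\partial\DD\setminus S$.
\item[(A3)] On $S$ we have $p\ne0$ if $\theta<\pi/2$; $p=0$ and $\partial_tp\ne0$ if $\theta=\pi/2$; and $p\neq0$ and $\partial_\nu q=0$ if $\theta>\pi/2$.
\item[(A4)] For every nonzero $(\tilde p,\tilde q)\in\cN_a$, the function
\[
M(\tilde p,\tilde q)=\partial_tp\,\partial_t\tilde p+\ep\,\partial_\nu q\,\partial_\nu\tilde q
\]
is not identically zero on $\partial\DD\setminus S$.
\end{enumerate}
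\end{defn}

The theorems rest on two lemmas.

\begin{lem}\label{lem:exist}
For every positive $\ep\neq1$ and every $\theta\in(0,\pi)$, an admissible triple exists for some $k>0$.
\end{lem}

\begin{lem}\label{lem:deform}
Suppose that an admissible triple exists. For $\tau=0$ and for all small $\tau>0$, problem \eqref{eq:free} has a solution in which $v\in\cE_\tau\setminus\{0\}$ and $D\subset\{|x|<4\}$ is a curvilinear polygon with vertices $P_j$ of angle $\theta$. Moreover $\nabla v(P_j)=0$, and $v(P_j)\ne0$ if $\theta\neq\pi/2$.
\end{lem}

We derive the theorems first and prove the lemmas afterwards.

\begin{proof}[Proof of Theorems~\ref{thm:main1} and \ref{thm:main2}]
Put $u=v+(1-\ep)(N-v)\chi_D$. This function is in $H^1_{\rm loc}$ because $N=v$ on $\partial D$, and $\ep_D^{-1}\nabla u=\nabla v+(\ep^{-1}-1)\chi_D\nabla N$. By the Neumann condition,
\[
(1+\tau x_1)\dv\frac{\nabla u}{\ep_D(1+\tau x_1)}+k^2u=(\ep^{-1}-1)\chi_D\big(L_\tau N+\kappa^2(N-v)\big)=0
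\]
in the sense of distributions. For $\tau=0$ this is Theorem~\ref{thm:main2}.

For $\tau>0$ let $\Omega$ be the ring generated by $D$, and set
\[
\EM H^i=\frac v\rho\,e_\phi,\quad \EM E^i=\frac{\im}{k}\nabla\wedge\EM H^i,\quad
\EM H^t=\frac u\rho\,e_\phi,\quad \EM E^t=\frac{\im}{k\ep_\Omega}\nabla\wedge\EM H^t .
\]
The field $\EM H^i$ is a finite sum of the regular multipoles $j_l\mathrm P^1_le_\phi$. The equation for $u$ says that $\nabla\wedge(\ep_\Omega^{-1}\nabla\wedge\EM H^t)=k^2\EM H^t$, which is \eqref{eq:maxwell}. The two pairs of fields agree outside $\Omega$. Finally $\EM E^i=\im(k\rho)^{-1}\nabla v\wedge e_\phi$ vanishes on the edges.
\end{proof}

\subsection{Preliminaries}\label{sec:prelim}

\subsubsection*{The linear system}
Let $a\in L^r$, $r>1$. With homogeneous boundary conditions, $T_a$ is a compact perturbation of the Laplacian from $W^{2,r}$ to $L^r$, so it is Fredholm of index zero. By Green's formula, the problem $T_a(p',q')=(F_1,F_2)$, $\partial_\nu p'=b_1$, $q'=b_2$, with smooth $b_1,b_2$, is solvable if and only if
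\begin{equation}\label{eq:solv}
\int_\DD(F_1\tilde p-\ep F_2\tilde q)=\int_{\partial\DD}(b_1\tilde p+\ep b_2\partial_\nu\tilde q)\qquad\mbox{for all }(\tilde p,\tilde q)\in\cN_a .
\end{equation}
We regard a holomorphic function $X$ also as a real vector field, with normal component $\varphi=\re(\bar\zeta X)$ on $\partial\DD$. The Cauchy--Riemann equations give $\Delta(X\cdot\nabla u)=\dv(X\Delta u)$. For $(p,q)\in\cN_a$ we have $\Delta p=0$ on the circle, and they also give
\begin{equation}\label{eq:shape}
\partial_\nu(X\cdot\nabla p)=-\partial_t(\varphi\,\partial_tp),\qquad X\cdot\nabla q=\varphi\,\partial_\nu q\qquad\mbox{on }\partial\DD\setminus S.
\end{equation}
If $\varphi$ vanishes near $S$, or if $a=1$, then for these boundary data the right side of \eqref{eq:solv} equals $\int_{\partial\DD}\varphi M(\tilde p,\tilde q)$.

\subsubsection*{Weighted spaces}
Let $V^l_s$ consist of the functions on $\DD$ with $d^{\,i-s-1/2}\nabla^iu\in L^4$ for $i\le l$, and let $\cT_s$ be the space of traces of $V^2_s$. Smooth functions vanishing near $S$ are dense in these spaces. We have $O_\infty(d^{s'})\subset V^l_s$ for $s'>s$. By Sobolev's inequality on dyadic annuli, $|u|+d|\nabla u|\le Cd^s\|u\|_{V^2_s}$ and $V^2_sV^2_{s'}\subset V^2_{s+s'}$. We use the half-plane case of the classical theorem on asymptotics at a conical point \cite{MP}.
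\begin{enumerate}
\item[(K)] Let $s>0$ be a non-integer. Suppose that $u\in H^1(\DD)$, $\Delta u\in V^0_{s-2}$, and either $\partial_\nu u=0$ or $u|_{\partial\DD}\in\cT_s$. Near each $\zeta_j$, the function $u$ is the sum of an element of $V^2_s$ and a harmonic polynomial in $y$ of degree less than $s$ which satisfies the homogeneous boundary condition. Both terms depend continuously on the data and on $u\in H^1$.
\end{enumerate}
Let $\cS b$ be the Schwarz integral of $b$, that is, the holomorphic function whose real part on $\partial\DD$ is $b$ and whose imaginary part vanishes at $0$. By (K) and Hardy's inequality, for $b\in\cT_s$ it is near each $\zeta_j$ a polynomial in $y$ of degree less than $s$ plus an element of $V^2_s$.

\subsubsection*{Expansions at a vertex}
Let $z_0$ satisfy (A1). Then $D_0=z_0(\DD)$ is a curvilinear polygon with vertices $P_j$ of angle $\theta$. Put $\dd(x)=\dist(x,\{P_j\})$. If $\theta\neq\pi/2$, we call a quadratic form $H_j$ \emph{compatible} if it vanishes on the two tangent rays at $P_j$. If $\theta=\pi/2$, we call it compatible if it is harmonic. A \emph{regular solution} is a solution $g$ of $(\Delta+k^2)g=0$ in $D_0$ which is smooth on $\overline{D_0}\setminus\{P_j\}$ and satisfies
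\[
g=c+H_j(x-P_j)+O_\infty(\dd^{2+\delta})
\]
near each $P_j$, with $H_j$ compatible. Here $\delta>0$ is a small constant depending only on $\beta$.

If $\theta=\pi/2$, let $e_*$ be a smooth even function with $\partial_\nu e_*=0$ which equals $\ima y$ near $\zeta_1$. Otherwise put $e_*=0$. Define
\[
\ell(p',q')=0,\qquad \ell(p',q')=p'(\zeta_1),\qquad \ell(p',q')=\partial_\nu q'(1)
\]
for $\theta<\pi/2$, $\theta=\pi/2$ and $\theta>\pi/2$, respectively.

\begin{lem}\label{lem:expand}
Let $p',q'\in W^{2,r}$ be even and smooth off $S$. Suppose that near $S$ we have $T_a(p',q')=0$, $\partial_\nu p'=0$, and $q'$ equal to a multiple of $e_*$ on the circle. Suppose also that $\ell(p',q')=0$, and let $c=p'(\zeta_j)$. Then near $\zeta_j$
\begin{equation}\label{eq:expand}
p'=c+l_1(y)+O_\infty(d^{2\beta+\delta}),\qquad q'=Q(h_jy^\beta)+l_2(y)+O_\infty(d^{2\beta+\delta}).
\end{equation}
If $\theta\neq\pi/2$, then $l_1=l_2=0$ and $Q$ is the compatible form with $\Delta Q=k^2c$. If $\theta=\pi/2$, then $Q=0$, $l_1$ is a multiple of $\ima y$, and $l_2$ is real linear. In either case $(p'-q')\circ z_0^{-1}$ has the expansion required of a regular solution.
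\end{lem}

\begin{proof}
The form $Q$ exists for $\theta\ne\pi/2$ because the product of two non-orthogonal linear forms has nonzero Laplacian. For $\theta=\pi/2$ we have $c=0$.

Since $a\in L^r$ for all $r<1/(1-\beta)$, the functions $p',q'$ are H\"older continuous. Elliptic estimates on dyadic annuli then show that $p'-c$ and $q'$ are $O_\infty(d^{2\delta})$. By (A1), $a=|\partial_\zeta(h_jy^\beta)|^2+O_\infty(d^{3\beta-2})$. Hence the Laplacians of $p'$ and $q'-Q(h_jy^\beta)$ are $O_\infty(d^{2\beta-2+2\delta})$. Subtract the multiple of $e_*$ from $q'$, apply (K) with $s=2\beta+\delta<2$, and use the dyadic estimates again. This gives \eqref{eq:expand} with possible linear terms.

For $\beta<1/2$ there are no linear terms, because $s<1$. For $\beta>1/2$ the term $\ima y$ in $p'$ is excluded by evenness, and the term $\re y$ in $q'$ by $\ell=0$. For $\beta=1/2$ we have $y=h_j^{-2}(x-P_j)^2+O_\infty(\dd^3)$, so the linear terms become harmonic quadratic forms in $x$. The last assertion now follows from (A1).
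\end{proof}

\subsubsection*{Runge approximation}
Let $K\subset\RR^2$ be a compact symmetric set with connected complement. Every even solution of the Helmholtz equation near $K$ is a limit of elements of $\cE_0$ in $C^\infty$ of a neighbourhood of $K$ \cite{Lax}. The same holds for $L_\tau$ and $\cE_\tau$ if $K$ is a disc in $\{\rho>0\}$. Indeed, $\rho^{-1}ve^{\im\phi}$ solves the Helmholtz equation near a solid torus in $\RR^3$. We approximate it by finite sums of spherical waves and keep the $e^{\im\phi}$ component. In both cases the approximants can be chosen to match finitely many derivatives at given points of $K$ exactly. This is a general property of dense subspaces and finitely many continuous functionals.

\subsection{Proof of Lemma~\ref{lem:exist}}

\subsubsection*{Step 1: an eigenfunction of the disc}
We show that, for a suitable $k$, there is $(p_0,q_0)\in\cN_1$ which satisfies (A4) and
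\begin{equation}\label{eq:disc}
p_0=\cos mt,\qquad \partial_\nu q_0=-B\cos mt\quad\mbox{on }\partial\DD,\qquad m\ge1,\quad B>0.
\end{equation}
For $a=1$ put $v=p-q$ and $w=\ep v+(1-\ep)p$. These solve the Helmholtz equations with wave numbers $k$ and $\kappa$, with $w=v$ and $\partial_\nu w=\ep\partial_\nu v$ on the circle. Thus $\cN_1$ is spanned by finitely many Bessel modes, at most one for each order $l$. On the circle, the mode of order $l$ has
\[
p=v=A_l\cos lt,\qquad -\partial_\nu q=\partial_\nu v=B_l\cos lt,\qquad (A_l,B_l)\neq(0,0).
\]
Let $n=\max(\ep,1/\ep)^{1/2}>1$, $x=\max(k,\kappa)$ and $\Lambda_l(x)=xJ_l'(x)/J_l(x)$. For both $\ep>1$ and $\ep<1$, the order $l$ occurs if
\begin{equation}\label{eq:bessel}
\Lambda_l(x)=n^2\Lambda_l(x/n).
\end{equation}
We use standard facts from \cite{W}. The first two positive zeros $\mathsf j_{l,1}<\mathsf j_{l,2}$ of $J_l$ increase with $l$ and are asymptotic to $l$. Also $J_l>0$ and $J_l'>0$ on $(0,l]$. For large $l$ we have $\mathsf j_{l,2}<nl$. On $(\mathsf j_{l,1},\mathsf j_{l,2})$ the left side of \eqref{eq:bessel} then runs from $+\infty$ to $-\infty$, while the right side is bounded and positive. So there is a root $x_l$ in this interval.

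These roots are distinct. Suppose that $x=x_l=x_{l'}$ with $l<l'$. Then $J_i(x)<0<J_i(x/n)$ for $l\le i\le l'$. For $l\le i<l'$ we use the recurrences
\[
i-\Lambda_i(x)=\frac{xJ_{i+1}(x)}{J_i(x)}>0,\qquad \Lambda_{i+1}(x)+i+1=\frac{x^2}{i-\Lambda_i(x)},
\]
and the same ones at $x/n$. They show that $\Lambda_i(x)\ge n^2\Lambda_i(x/n)>0$ implies $\Lambda_{i+1}(x)>n^2\Lambda_{i+1}(x/n)$. By induction \eqref{eq:bessel} fails at $l'$, a contradiction.

The $x_l$ therefore have density one on the half-line, whereas the zeros of $J_1$ have density $1/\pi$. Fix a large $l$ with $J_1(x_l)\ne0$, and choose $k$ so that $x=x_l$. Let $m\ge l$ be the \emph{largest} order occurring in $\cN_1$. Since $x/n<m$, we have $\Lambda_m(x/n)>0$. The transmission conditions then give $A_mB_m>0$, which is \eqref{eq:disc} after normalization. If the order $0$ occurs, then $B_0\ne0$, since otherwise $J_1(k)=J_1(\kappa)=0$.

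For a combination of modes with coefficients $c_i$,
\[
2M=\sum_{i\le m}c_i\big[(\ep BB_i+miA_i)\cos(m-i)t+(\ep BB_i-miA_i)\cos(m+i)t\big].
\]
Different $i$ contribute different frequencies. Hence $M\equiv0$ forces $c_iA_i=c_iB_i=0$ for $i\geq1$, and $c_0B_0=0$. All $c_i$ vanish, which proves (A4).

\subsubsection*{Step 2: persistence of the eigenfunction}
Let $U_i$ be a basis of $\cN_1$. Choose real polynomials $X_i$ with normal components $\varphi_i=M(U_i)$; this is possible because $\zeta^{l+1}$ has normal component $\cos lt$. By Step 1, the matrix $\int\varphi_iM(U_{i'})$ is invertible. Put $Z_c(\zeta)=\zeta+\sum c_iX_i(\zeta)$.

Fix $r\in(1,2)$ with $r<1/(1-\beta)$, taking $r=3/2$ if $\beta\geq1/2$. For $(f,b)$ near $(\mathrm{id},1)$ in $C(\overline\DD)\times L^r$, consider the equation
\[
T_a\big((p_0,q_0)+U\big)=0,\qquad a=|Z_c'\circ f|^2\,b .
\]
The unknowns are $c$ and $U$, where $U$ satisfies the homogeneous boundary conditions and lies in a fixed complement of $\cN_1$. At the base point, the derivative in $c_i$ is $-T_1(X_i\cdot\nabla p_0,X_i\cdot\nabla q_0)$. By \eqref{eq:solv} and \eqref{eq:shape}, these vectors form a basis of the cokernel of $T_1$. The implicit function theorem gives $c$ and $(p,q)\in\cN_a$ depending continuously on $(f,b)$.

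We apply this to conformal maps $f$ depending on a small parameter $\eta$, with $f(0)=0$ and $b=|f'|^2$. They will satisfy (A1). As $\eta\to0$, we shall have $(f,b)\to(\mathrm{id},1)$, with $b\to1$ uniformly away from $S$. Then $c\to0$, so $Z_c$ is univalent on $\{|\zeta|<2\}$ and $z_0=Z_c\circ f$ satisfies (A1). Moreover $(p,q)\to(p_0,q_0)$ in $W^{2,r}$, hence uniformly, and in $C^1$ away from $S$.

Condition (A4) holds for small $\eta$. Otherwise a sequence of normalized counterexamples would converge, in the same sense, to a counterexample on the disc. By \eqref{eq:disc}, condition (A2) can fail only at points tending to $S$. It remains to exclude such points and to arrange (A3).

We have $\Delta q=bF$ and $\Delta p=bG$, where, uniformly,
\[
F\to F_0=k^2p_0-(k^2+\kappa^2)q_0,\qquad G\to-\kappa^2q_0.
\]
For $\xi\in\partial\DD\setminus S$, the Green and Neumann functions of the disc give
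\begin{equation}\label{eq:poisson}
\partial_\nu q(\xi)=\int_\DD K(\zeta,\xi)\,bF,\qquad \partial_tp(\xi)=\int_\DD K_1(\zeta,\xi)\,bG .
\end{equation}
Here $K=(1-|\zeta|^2)/(2\pi|\xi-\zeta|^2)$ is the Poisson kernel, and $K+|K_1|\le C/|\xi-\zeta|$.

\subsubsection*{Step 3: acute and right angles}
Let $\zeta_1=e^{\im t_1}$, $\zeta_2=\overline{\zeta_1}$ and $Y_j=1-\overline{\zeta_j}\zeta$, and take
\[
f'=\prod_{j=1}^2\Big(\frac{Y_j}{Y_j+\eta}\Big)^{\beta-1}.
\]
Each factor has argument less than $(1-\beta)\pi/2$ in absolute value, and at every point one factor is close to $1$. So $\re f'>0$, and $f$ is injective on $\overline\DD$. We have
\[
1\le b\le C\big(1+(\eta/d)^{2-2\beta}\big),
\]
and the convergence required in Step 2 follows by dominated convergence.

Let $\theta<\pi/2$. Choose $t_1$ with $\cos mt_1\sin mt_1\ne0$. Then (A3) holds for small $\eta$. Put $J(\xi)=\int K(\cdot,\xi)\,b$, so that $J\ge1/2$. Since $\beta<1/2$,
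\[
\int_\DD\frac{b}{|\xi-\zeta|}\le C\big(1+\eta^{2-2\beta}d(\xi)^{2\beta-1}\big)\le CJ(\xi).
\]
For the second inequality, note that $b\ge c(\eta/d(\xi))^{2-2\beta}$ on $\{|\zeta-\xi|<d(\xi)/2\}$, and that the integral of $K$ over this set is at least $c\,d(\xi)$. As $\eta\to0$ and $\xi\to\zeta_1$, formula \eqref{eq:poisson} and $q_0(\zeta_1)=0$ now give
\[
\partial_\nu q(\xi)=\partial_\nu q_0(\zeta_1)+F_0(\zeta_1)\big(J(\xi)-\tfrac12\big)+o(J(\xi)),\qquad
\partial_tp(\xi)=\partial_tp_0(\zeta_1)+o(J(\xi)).
\]
Here $F_0(\zeta_1)=k^2\cos mt_1\neq0$. If $\partial_\nu q(\xi)=0$, then $J(\xi)$ stays bounded, and so $\partial_tp(\xi)\ne0$. This proves (A2).

Let $\theta=\pi/2$. Let $t_1$ range over a short interval around $\pi/(2m)$, on which $\cos mt_1$ changes sign and $\sin mt_1\neq0$. For small $\eta$, the intermediate value theorem gives $t_1$ with $p(\zeta_1)=0$. The functions $q$ are bounded in $W^{2,3/2}\subset C^{2/3}$ and vanish on $S$, so $|aq|\le Cd^{-1/3}$. Thus $\Delta p\to\Delta p_0$ in $L^3$, and $p\to p_0$ in $C^1(\overline\DD)$. Hence $\partial_tp\neq0$ on a fixed neighbourhood of $S$, which proves (A2) and (A3).

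\subsubsection*{Step 4: obtuse angles}
Here we attach a small chamber to the disc through a narrow neck. Let $Y=1-\zeta$, let $\lambda$ range over a compact subset of $(0,\infty)$, and take
\[
f'=\frac{Y^{\beta-1}(Y+\sigma)^2}{(Y+\eta)^{1+\beta}},\qquad \sigma=(\lambda\eta^3)^{1/4}.
\]
For small $\eta$ we have $\sigma>\eta$. In the upper half-disc,
\[
\arg f'=(1-\beta)|\arg Y|+(1+\beta)|\arg(Y+\eta)|-2|\arg(Y+\sigma)|\in(0,\pi),
\]
and $f'>0$ on the real diameter. Integration along segments shows that $f$ is injective on the closed upper half-disc, and that $\ima f$ increases there along horizontal lines. On the left half-disc $f'$ is close to $1$, so $\ima f>0$ there when $\ima\zeta>0$. Consequently $\ima f>0$ whenever $\ima\zeta>0$. By symmetry, $f$ is injective on $\overline\DD$.

Write $b=\lambda W+R$, where
\[
W=\eta^3|Y|^{2\beta-2}|Y+\eta|^{-2-2\beta},\qquad 0\le R\le C+C\eta^{9/4}(|Y|+\eta)^{-3}.
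\]
The bound on $R$ follows from $0\le|Y+\sigma|^4-\sigma^4\le C(|Y|^4+\sigma^3|Y|)$ and $\beta>1/2$. By scaling,
\[
W\to0\mbox{ in }L^{3/2},\qquad R\to1\mbox{ in }L^{5/2},\qquad R\le C\eta^{-3/4}.
\]
Integrating $\sqrt b$ along radii shows that $f\to\mathrm{id}$ uniformly. So Step 2 applies. Since $b\in L^{r'}$ for some $r'>2$, the function $q$ is $C^1$ up to the boundary, and \eqref{eq:poisson} holds also at $\xi=1$.

The contribution of $R$ to $\partial_\nu q$ tends uniformly to $\partial_\nu q_0$. In the contribution of $W$ we rescale $Y$ by $\eta$. Let $\xi\to1$ with $\ima\xi\geq0$, and suppose that $x=|\xi-1|/\eta$ tends to $x_*\in[0,\infty]$. Since $F_0(1)=k^2$, we obtain
\begin{equation}\label{eq:limit}
\partial_\nu q(\xi)\to-B+\lambda k^2I(x_*),\qquad
I(x)=\frac1\pi\int_{\re Y>0}\frac{\re Y}{|Y+\im x|^2}\,\frac{|Y|^{2\beta-2}}{|Y+1|^{2+2\beta}},
\end{equation}
with $I(\infty)=0$. The passage to the limit is justified by $K\le C/|\xi-\zeta|$, because the rescaled $W$ lies in $L^1\cap L^{r'}$. On each vertical line, the integral defining $I$ is a convolution of two even functions that are strictly decreasing on $(0,\infty)$. Therefore $I(x)<I(0)$ for $x>0$.

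Now take $\xi=1$ in \eqref{eq:limit}. As $B>0$, the intermediate value theorem gives $\lambda=\lambda(\eta)\to B/(k^2I(0))$ for which $\partial_\nu q(1)=0$. Since $p(1)\to1$, condition (A3) holds.

With this choice, \eqref{eq:limit} shows that $\partial_\nu q(\xi)<0$ eventually if $x_*>0$. Suppose that $x_*=0$ and $\xi\ne1$. We use
\[
|K(\zeta,1)-K(\zeta,\xi)|\le\frac{C|\xi-1|}{|1-\zeta|\,|\xi-\zeta|}.
\]
The contribution of $R$ to $\partial_\nu q(1)-\partial_\nu q(\xi)$ is at most $C\eta^{1/4}x\log(4/(\eta x))$, which is $o(x^{2\beta-1})$. In the contribution of $W$ we rescale $Y$ by $|\xi-1|$. This gives
\[
\frac{\partial_\nu q(1)-\partial_\nu q(\xi)}{x^{2\beta-1}}\to\frac{B}{\pi I(0)}\int_{\re Y>0}\Big(\frac{\re Y}{|Y|^2}-\frac{\re Y}{|Y+\im|^2}\Big)|Y|^{2\beta-2}.
\]
The integral converges absolutely because $1/2<\beta<1$, and it is positive by the same convolution argument. Again $\partial_\nu q(\xi)<0$. This proves (A2) and completes the proof of Lemma~\ref{lem:exist}. \qed

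\subsection{Proof of Lemma~\ref{lem:deform}}

Fix an admissible triple. By Lemma~\ref{lem:expand} and (A3), $v_0=(p-q)\circ z_0^{-1}$ is a regular solution, and its Hessian at each vertex is nondegenerate. Together with (A2), this gives $|\nabla v_0|\asymp\dd$ on $\partial D_0$. Fix $0<\gamma<\beta\delta/2$ and put $s=2\beta+\gamma$, a non-integer.

\subsubsection*{Step 1: the nonlinear map}
We use the following Banach spaces.
\begin{itemize}
\item $\cX$ consists of the holomorphic functions on $\DD$ which belong to $V^2_{1+\gamma}$ up to a real multiple of $\zeta-\zeta_j$ near each $\zeta_j$.
\item $\cU=\{u\in V^2_s+\RR e_*:\ \partial_\nu u=0\}$ and $\cY=\cT_s+\RR e_*$.
\item $\cV$ consists of the even functions on $\{|x|\le4\}$, of class $C^4$ off the vertices, which near each $P_j$ have the form $c+H_j(x-P_j)+R$ with $H_j$ compatible and $|\nabla^lR|\le C\dd^{2+\delta/2-l}$ for $l\le4$.
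\end{itemize}
Every regular solution extends to an element of $\cV$ with remainder $O_\infty(\dd^{2+\delta})$. To see this, extend the remainder on each dyadic annulus, where the rescaled boundary is uniformly smooth, and use a partition of unity. We fix such an extension of $v_0$.

For small $X\in\cX$ put $z=z_0+z_0'X$. Near $\zeta_j$,
\begin{equation}\label{eq:z}
z-P_j-c\,h_jy^\beta\in V^2_{\beta+\gamma}\qquad\mbox{for a real $c$ close to $1$}.
\end{equation}
Also $z\circ z_0^{-1}=\mathrm{id}+\Xi$, where $\Xi'\circ z_0=X'+Xz_0''/z_0'$. Thus $\Xi'$ is H\"older continuous on $\overline{D_0}$, real at the vertices, and of size $O(\|X\|)$. Since $D_0$ is Lipschitz, $z$ is injective on $\overline\DD$. The domain $z(\DD)$ has $C^{1,\alpha}$ sides, and the same vertices and angles as $D_0$.

For $u\in\cU$ and $v\in\cV$ put $\omega=v(P_1)+u-v\circ z$, and define
\[
\Psi(X,u;v,\tau)=\Big(\Delta u-\frac{\tau\,\nabla(\re z)\cdot\nabla u}{1+\tau\re z}+\kappa^2|z'|^2\omega,\ \ \omega|_{\partial\DD}\Big).
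\]
If $\Psi=0$, then $N=(v(P_1)+u)\circ z^{-1}$ solves \eqref{eq:free} on $z(\DD)$, by conformal invariance of the weak formulation. In particular $\Psi(0,u_0;v_0,0)=0$ for $u_0=p-p(\zeta_1)$, and $u_0\in\cU$ by \eqref{eq:expand}.

The map $\Psi$ is $C^1$ near this point, with values in $V^0_{s-2}\times\cY$. Indeed, $|z'|^2\omega=O(d^{4\beta-2})$. By compatibility, the restriction of $H_j(h_jy^\beta)$ to the circle is a multiple of $e_*$ near $\zeta_j$. So \eqref{eq:z} and the product rule place $H_j(z-P_j)$ in $\cY$. On each rescaled dyadic annulus, $(R,z)\mapsto R\circ z$ is $C^1$ from $C^4\times W^{2,4}$ to $W^{2,4}$, with uniform bounds. These bounds can be summed because $\beta(2+\delta/2)>s$.

\subsubsection*{Step 2: the partial derivative is Fredholm}
The derivative $A$ of $\Psi$ in $(X,u)$ at the base point is
\[
(X,\dot u)\mapsto\big(\Delta\dot u,\ \dot u|_{\partial\DD}-\re(\Gamma X)\big),\qquad \Gamma=-\bar\zeta(\partial_\nu q+\im\,\partial_tp),
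\]
plus the term $\kappa^2\dv(aX)\,q+\kappa^2a(\dot u-X\cdot\nabla(p-q))$ in the first component. That term maps boundedly into $V^1_{s'}$ for some $s'>s-2$, so it is compact. By (K), $\Delta:\cU\to V^0_{s-2}$ is Fredholm. It remains to show that $X\mapsto\re(\Gamma X)$ is Fredholm from $\cX$ to $\cY$.

Let $e=\prod_j|\zeta-\zeta_j|^{2\beta-1}$. By (A2), $\Gamma/e$ does not vanish on $\partial\DD\setminus S$. By \eqref{eq:expand} and (A3), near $\zeta_j$ it is a nonzero constant plus $O_\infty(d^\delta)$. The constant is the same on both sides of $\zeta_j$, since $Q$ is symmetric about the bisector. Applying $\cS$ to a branch of the argument, we get the classical Riemann--Hilbert factorization
\[
\Gamma=e\,\varrho\,\zeta^{-\varkappa}\exp\Theta .
\]
Here $\varkappa\in\mathbb Z$, $\varrho>0$, and $\Theta$ is holomorphic. Near each $\zeta_j$, the functions $\Theta$ and $\log\varrho$ are constants plus elements of $V^2_\gamma$. Multiplication by $\varrho^{\pm1}$ or $\exp(\pm\Theta)$ therefore preserves the weighted spaces.

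For $b\in\cT_s$ we have $b/(e\varrho)\in\cT_{1+\gamma}$, and
\[
X=\zeta^{\varkappa}\exp(-\Theta)\,\cS\big(b/(e\varrho)\big)
\]
solves $\re(\Gamma X)=b$. Under finitely many linear conditions on $b$, this $X$ has no pole at $0$ and lies in $V^2_{1+\gamma}$. After symmetrization it belongs to $\cX$. So the range has finite codimension. If $\re(\Gamma X)=0$, then by reflection $\zeta^{-\varkappa}X\exp\Theta$ is a Laurent polynomial of bounded degree. So the kernel is finite dimensional.

\subsubsection*{Step 3: regular solutions span the cokernel}
Let $\varphi$ be smooth and even on $\partial\DD$, and zero near $S$. Put $X=\zeta\,\cS\varphi-c(\zeta^2-1)$, with $c\in\RR$ chosen so that $X=0$ on $S$. Then $X'(\zeta_j)$ is real, so $X\in\cX$, and the normal component of $X$ is $\varphi$.

Let $F$ be smooth and zero near $S$, and let $b$ be smooth and equal to a multiple of $e_*$ near $S$. Such pairs are dense in $V^0_{s-2}\times\cY$. Suppose that we have solved
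\begin{equation}\label{eq:lin}
T_a(p',q')=(F,F),\qquad \partial_\nu p'=\partial_t(\varphi\,\partial_tp),\qquad q'=b-\varphi\,\partial_\nu q,
\end{equation}
with $\ell(p',q')=0$. Subtracting the two equations and using Lemma~\ref{lem:expand}, we see that $g=(p'-q')\circ z_0^{-1}$ is a regular solution. By \eqref{eq:shape} and \eqref{eq:expand}, the function $\dot u=p'-p'(\zeta_1)+X\cdot\nabla p$ lies in $\cU$. The variation of $\omega$ in the direction $(X,\dot u;g)$ is $q'+X\cdot\nabla q$. Since $\Delta(X\cdot\nabla p)=-\kappa^2\dv(aqX)$, we obtain
\[
D\Psi(X,\dot u;g)=\big(\Delta p'+\kappa^2aq',\ q'+\varphi\,\partial_\nu q\big)=(F,b).
\]

By (A4), a suitable $\varphi$ from a fixed finite dimensional space makes \eqref{eq:solv} hold, for arbitrary right-hand sides. So \eqref{eq:lin} can always be solved. To achieve $\ell=0$ when $\theta\ge\pi/2$, it is enough to find one solution of \eqref{eq:lin} with $F=b=0$ and $\ell\neq0$.

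Take $0\le\chi\in C_c^\infty(1,2)$, $\chi\not\equiv0$, write $\zeta_1=e^{\im t_1}$, and let $\lambda\to0$. Let $\varphi_\lambda$ be the even extension of
\[
\lambda^{2-2\beta}\chi\Big(\frac{t-t_1}\lambda\Big)\quad\mbox{if }\theta>\pi/2,\qquad \chi\Big(\frac{t-t_1}\lambda\Big)\quad\mbox{if }\theta=\pi/2 .
\]
Let $q_\lambda$ be the harmonic extension of $-\varphi_\lambda\partial_\nu q$, and let $p_\lambda=-\ima\cS(\varphi_\lambda\partial_tp)$. These functions satisfy the boundary conditions in \eqref{eq:lin} with $b=0$.

If $\theta>\pi/2$, then \eqref{eq:expand} gives $|p_\lambda|+|q_\lambda|\le C\lambda$. The boundary values of $q_\lambda$ have one sign and size $\lambda$, on arcs whose length and distance from $1$ are comparable to $\lambda$. Hence
\[
|\partial_\nu q_\lambda(1)|=\frac1\pi\int\frac{|q_\lambda|}{|1-e^{\im t}|^2}\,dt\ge c>0 .
\]
If $\theta=\pi/2$, then $p_\lambda$ and $q_\lambda$ are uniformly bounded and tend to zero in the open disc. Since $\partial_tp(\zeta_1)\ne0$, the formula for the conjugate function gives $|p_\lambda(\zeta_1)|\ge c>0$.

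In both cases $T_a(p_\lambda,q_\lambda)\to0$ in $L^r$, where we can take $r>2$ if $\theta>\pi/2$. We cancel this error by solving the linear system with $\varphi$ in the fixed finite dimensional space. The correction tends to zero in $W^{2,r}$, and $\ell$ is continuous in that norm. For small $\lambda$ the sum is a homogeneous solution with $\ell\neq0$.

The range of $A$ is closed and has finite codimension. We conclude that the vectors $\partial_v\Psi(g)$, with $g$ a regular solution, span a complement of it.

\subsubsection*{Step 4: approximation by entire waves}
Let $D^\eta=\{x:\ \dist(x,D_0)\le\eta\,\dd(x)\}$, and let $g\in\cV$ be the extension of a regular solution. We claim that, for small $\eta$, there is $g_\eta\in\cV$ such that
\begin{equation}\label{eq:approx}
\|g_\eta-g\|_{\cV}\le C\eta^2,\qquad g_\eta\mbox{ agrees on }D^\eta\mbox{ with an element of }\cE_0 .
\end{equation}
The $2$-jets of $g$ at the vertices are jets of local solutions. After subtracting an element of $\cE_0$ we may therefore assume that $g=O_\infty(\dd^{2+\delta})$. We may also assume that $g$ has compact support. The function $F=(\Delta+k^2)g$ vanishes on $D_0$. By Taylor's formula, for all $l$ and $i$,
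\[
|\nabla^lF|\le C_{l,i}\,\dd^{\delta-l}\big(\dist(x,D_0)/\dd\big)^i .
\]
Pushing $\partial D_0$ outwards along a transversal field gives a closed symmetric Jordan domain $K$ with $D^\eta\subset K\subset D^{C\eta}$.

Choose a cutoff $\chi_1$ equal to $1$ on $D^{2C\eta}$ and supported in $D^{3C\eta}$, with $|\nabla^l\chi_1|\le C_l(\eta\dd)^{-l}$. Let $\chi_2$ be a standard cutoff to the $\lambda$-neighbourhood of the vertices. Put $F_1=(\chi_1+(1-\chi_1)\chi_2)F$. Then
\[
\max_{l\le3}\ \sup\ \dd^{\,l-\delta/2}|\nabla^lF_1|\le C\eta^2+C_\eta\lambda^{\delta/2},
\]
and we choose $\lambda$ so small that the right side is $O(\eta^2)$.

Let $\Phi$ be a real radial fundamental solution of $\Delta+k^2$. By Schauder estimates, $\Phi*F_1$ is $O(\eta^2)$ in $C^{2,\delta/2}$. Using also the estimates on dyadic annuli, its remainder after the $2$-jets is $O(\eta^2)$ in the weighted norm of $\cV$. The function $g-\Phi*F_1$ solves the Helmholtz equation on a full neighbourhood of $K$. We replace it near $K$ by a sufficiently close Runge approximant, and glue with a cutoff. Finally we subtract an element of $\cE_0$ of size $O(\eta^2)$, which restores the $2$-jets at the vertices. This proves \eqref{eq:approx}.

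Next, every $G\in\cE_0\cap\cV$ is the limit in $\cV$, as $\tau\to0$, of functions $G^\tau\in\cE_\tau\cap\cV$. To construct them, take a disc containing $\{|x|\le4\}$ in its interior for which $k^2$ is not a Dirichlet eigenvalue. Solve $(L_\tau+k^2)G^\tau=0$ there with the boundary values of $G$. These solutions converge smoothly to $G$. The $2$-jet of a solution is determined by its value, its gradient and the trace-free part of its Hessian. Finitely many elements of $\cE_0$ span the possible even data of this kind at the vertices, and so do their perturbations for small $\tau$. After a correction of size $o(1)$, these data are the same for $G^\tau$ and $G$. The full $2$-jets then agree, because $\nabla G(P_j)=0$. Runge approximation with matching jets gives the required element of $\cE_\tau$. We put $G^0=G$.

\subsubsection*{Step 5: conclusion}
The vector $\partial_v\Psi(g)$ depends only on $g|_{\overline{D_0}}$. By Step 3 and \eqref{eq:approx}, finitely many $G_i\in\cE_0\cap\cV$ therefore give a complement of the range of $A$. Consider the equation
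\[
\Psi\Big(X,u;\ v+\sum c_iG_i^*,\ \tau\Big)=0
\]
for the unknowns $(X,u,c)$, with parameters $(v,G^*_i,\tau)$ near $(v_0,G_i,0)$. Its derivative in the unknowns is surjective and has finite dimensional kernel. By the implicit function theorem there is a solution with
\[
\|X\|+\|u-u_0\|+|c|\le C\big(\|v-v_0\|_\cV+|\tau|\big).
\]

Apply \eqref{eq:approx} to $v_0$. Let $v_\eta$ be the resulting function, and let $G\in\cE_0\cap\cV$ agree with it on $D^\eta$. Fix a small $\eta$, and then let $\tau\ge0$ be sufficiently small. Take $v=v_\eta+G^\tau-G$ and $G_i^*=G_i^\tau$. Then $\|X\|\le C\eta^2$, so $|z-z_0|\le C\eta^2\,\dd(z_0)$. Hence the closure of $D=z(\DD)$ lies in $D^\eta$. On that set, $v+\sum c_iG_i^\tau$ coincides with
\[
v^*=G^\tau+\sum c_iG_i^\tau\in\cE_\tau .
\]
Thus \eqref{eq:free} holds with the entire wave $v^*$. Its gradient vanishes at the vertices, and its $2$-jet there is close to that of $v_0$. In particular $v^*\not\equiv0$, and $v^*(P_j)\neq0$ if $\theta\ne\pi/2$.

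It remains to check that the sides of $D$ are smooth. By closeness in $\cV$, we have $\nabla v^*\neq0$ on $\partial D\setminus\{P_j\}$. Away from $S$, the map $z$ is $C^{1,1/2}$ up to the circle. If it is $C^{l,1/2}$, then the Neumann problem gives $u\in C^{l+1,1/2}$. Differentiating the boundary condition gives
\[
\re\Big(\im\zeta\,\big((\partial_1v^*-\im\partial_2v^*)\circ z\big)\,z'\Big)=\partial_tu .
\]
This is a Riemann--Hilbert condition for $z'$ with a nonvanishing $C^{l,1/2}$ coefficient and $C^{l,1/2}$ data. A local factorization as in Step 2 gives $z'\in C^{l,1/2}$. By induction $z$ is smooth on $\overline\DD\setminus S$, and $D$ is a curvilinear polygon. \qed

\section{Inverse medium scattering and interior transmission eigenfunctions}

Corner scattering theorems are used to show that far-field operators are injective, that transmission eigenfunctions cannot be extended across a corner, and that one measurement detects corners. For dielectric edges, each of these conclusions fails without a condition on the wave.

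\begin{cor}\label{cor:main}
For every $k>0$, every positive $\ep\ne1$ and every $\theta\in(0,\pi)$, there is a ring $\Omega$ of permittivity $\ep$, with an edge of angle $\theta$, which has the following properties.
\begin{enumerate}
\item The far-field operator at the wave number $k$ is not injective. For some nontrivial Herglotz wave, $\Omega$ and the empty medium have the same far-field pattern.
\item The number $k$ is an interior transmission eigenvalue, and the background part of one eigenfunction extends to an entire Maxwell field. If $\theta\neq\pi/2$, neither of the two magnetic fields of this eigenfunction vanishes on the edge.
\item The current $-\im k(\ep-1)\chi_\Omega\EM E^t$ is non-radiating, and its support is $\overline\Omega$.
\end{enumerate}
\end{cor}

\begin{proof}
Take the ring and the wave of Theorem~\ref{thm:main1}. The first assertion is immediate. For the second, restrict the total and incident fields to $\Omega$. Both magnetic fields equal $\rho^{-1}v(P_j)e_\phi$ on the edge.

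The current in the third assertion generates the scattered field, which vanishes outside $\Omega$. The field $\EM E^t$ is analytic in $\Omega$. If it vanished identically there, so would $\EM H^t$. Then $v$ would have zero Cauchy data on $\partial D$, which is impossible. Hence the support is $\overline\Omega$.
\end{proof}

Thus the non-vanishing hypotheses in \cite[Theorems 4.2 and 4.3]{BLX} cannot be dropped from any version of those theorems that covers curved edges with $C^{1,\alpha}$ faces. Our construction uses rotational symmetry, and the faces are obtained as free boundaries. It makes no assertion about polyhedral vertices, flat faces or re-entrant edges.

\end{document}
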